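\documentclass{article}
\usepackage[a4paper, margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}
\newtheorem{alg}[theo]{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ior}{\operatorname{int}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\operatorname{id}}

\title{A converse to the u-tube criterion for blenders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hammerlindl, McAlister and Tucker showed that finitely many u-tubes mapping through one another certify a blender. We prove the converse for partially hyperbolic horseshoes with one-dimensional stable and strong unstable bundles, and so for all partially hyperbolic horseshoes in dimension three. If a single arc meets the local stable set $C^1$-robustly, then a finite certificate exists. Thus the geometric and the dynamical definitions of a blender select the same horseshoes, and a computer search can find every blender parameter of the H\'enon-like family in the range considered. We also give a version for discs of any dimension, and show that the converse is false for general hyperbolic sets.
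\end{abstract}

\section{Introduction}

Robust non-hyperbolic chaos often rests on an intersection that ought to be fragile, because the dimensions involved are too small, and that nevertheless survives every perturbation. The hyperbolic sets producing such intersections are the \textit{blenders} of Bonatti and D\'iaz \cite{BD96}.

Two kinds of definition are in use. The geometric one describes what a blender does: a \textit{hyperbolic blender} is a family of $u$-dimensional discs that robustly meet the local stable set of a hyperbolic set $\Lambda$ with $\dim E^u>u$ \cite{BD12}. The dynamical one describes a mechanism: a \textit{blender} is a family of discs such that, for every nearby map, the image of each disc contains another disc of the family. The second notion goes back to Bochi, Bonatti and D\'iaz \cite{BBD}, and is a relative of the recurrent compact sets of \cite{MY, MS, ACW}. Computer-assisted proofs use finite versions of it \cite{CKOZ, HMT, CHT}. In particular, Hammerlindl, McAlister and Tucker \cite[Theorem 1.1]{HMT}, whose terminology we follow, group the discs into \textit{u-tubes}. They show that a finite union of big u-tubes is a blender if it splits into small u-tubes, each mapping through a big one. We call such a configuration a \textit{certificate}.

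All of these criteria are sufficient conditions, and to our knowledge none has been shown to be necessary. There is a real difference between the definitions. A certificate withstands a new perturbation at every iterate, chosen separately for every piece of the disc, whereas a hyperbolic blender only has to withstand one perturbed map. The aim of this paper is to show that, for a large class of horseshoes, one map can do as much damage as all these choices together. Precise definitions are in Section \ref{sec:background}.

\begin{theo}\label{theo:main}
Let $\Lambda$ be a partially hyperbolic horseshoe of a $C^{1+\alpha}$ diffeomorphism $f$, with isolating neighbourhood $\D$ and $\dim E^s=\dim E^{uu}=1$. For index $u=1$, the following are equivalent.
\begin{enumerate}[(i)]
\item There is a hyperbolic blender for $f$ and $\Lambda$.
\item There is a blender in $\D$.
\item There is a certificate in $\D$.
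\end{enumerate}
\end{theo}

The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are from \cite{HMT}; the new one is (i)$\Rightarrow$(iii). The centre bundle may have any dimension, $f$ need not be generic, and the arcs in (i) need not lie in a cone. The hypothesis that $\Lambda$ is totally disconnected cannot be dropped (Proposition \ref{prop:torus}). We deduce Theorem \ref{theo:main} from a result for arbitrary index, which also locates the certificate.

\begin{theo}\label{theo:disc}
Let $\Lambda$ be a partially hyperbolic horseshoe of a $C^{1+\alpha}$ diffeomorphism, quasiconformal along $E^s$ and $E^{uu}$. Suppose that a hyperbolic blender of index $u=\dim E^{uu}$ contains a disc $\gamma$ in general position. Then there is a certificate in $\D$, one of whose u-tubes contains a subdisc of an iterate of $\gamma$.
\end{theo}

The proof follows an algorithm. We fill a neighbourhood of $\Lambda$ with short u-tubes and repeatedly delete those that fail the criterion. Whatever survives is a certificate. A deleted u-tube has a \textit{rank}, the round in which it was deleted, and the ranks tell us how to push a disc out of $\D$ by small jumps. To perform all the jumps with one map, we choose a separated family of small plaques of low rank, called \textit{walls}, and perturb $f$ so that each wall is sent exactly into walls of lower rank. Each correction is made many iterates before it is needed, so the centre expansion makes it $C^1$-small. Towers and shortcuts are used here in the spirit of the connecting lemmas of Hayashi and Bonatti--Crovisier \cite{Hay, BC}, but a whole branching tree of orbits has to be controlled.

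As an application, consider the H\'enon-like family
\begin{equation}\label{eq:H}
f_\xi(x,y,z)=(4x^2+0.3y-2.375,\;x,\;\xi z+x),\qquad \D=[-1,1]^2\times\big[-\tfrac1{\xi-1},\tfrac1{\xi-1}\big].
\end{equation}
In \cite{HMT}, blenders are verified for $\xi\in(1,1.712]$, extending \cite{CKOZ}, and the number of u-tubes grows rapidly near the end of that range. Our next result shows that the criterion itself misses no parameter.

\begin{theo}\label{theo:henon}
For $\xi\in(1,4)$, the map $f_\xi$ has a hyperbolic blender if and only if it has a certificate in $\D$. Moreover, there is an algorithm that lists open intervals whose union is exactly the set of these parameters.
\end{theo}

Section \ref{sec:background} contains the definitions and Section \ref{sec:alg} the algorithm. Section \ref{sec:gates} describes the horseshoe at small scales. We prove Theorem \ref{theo:disc} in Section \ref{sec:pert} and Theorem \ref{theo:main} in Section \ref{sec:position}. Section \ref{sec:results} treats the explicit examples, and Section \ref{sec:discussion} states what remains open.

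\section{Background and definitions}\label{sec:background}

Let $M$ be a manifold without boundary of dimension $d\ge3$, and $f$ a $C^{1+\alpha}$ diffeomorphism of $M$. Let $\D$ be a compact set such that $\Lambda=\bigcap_{n\in\mathbb Z}f^n(\D)$ lies in $\ior\D$. Neighbourhoods of maps are always taken in the $C^1$ topology. As in \cite{BD12}, a \textit{disc} is a $C^1$-embedded copy of the closed unit disc $\mathbb D^u$, and $u$ is the \textit{index}. For $g$ near $f$, we take as the local stable set of the continuation $\Lambda_g$ the set
\[W_g=\bigcap_{n\ge0}g^{-n}(\D),\]
and we write $W=W_f$. The conorm of a linear map is denoted by $m(\cdot)$.

\begin{deff}[Horseshoe]
We call $\Lambda$ a \textit{partially hyperbolic horseshoe} if it is transitive, hyperbolic and totally disconnected, and its unstable bundle has a non-trivial dominated splitting $E^u=E^c\oplus E^{uu}$. It is \textit{quasiconformal along} a bundle $E$ if $\|Df^n|E_x\|/m(Df^n|E_x)$ is bounded over all $x\in\Lambda$ and $n\ge0$. This is automatic when $\dim E=1$.
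\end{deff}

\begin{deff}[Blenders]
A compact set is \textit{robust} if it meets $W_g$ for all $g$ in some neighbourhood of $f$. If $\Lambda$ is transitive and hyperbolic with $\dim E^u>u$, a \textit{hyperbolic blender} is a non-empty family of discs that are robust with a common neighbourhood. A \textit{blender in $\D$} is a non-empty family $\Gamma$ of discs in $\D$ such that, for all $g$ in some neighbourhood of $f$ and all $\gamma\in\Gamma$, the image $g(\gamma)$ contains a member of $\Gamma$.
\end{deff}

To describe u-tubes, write $\R^d=\R^u\times\R^{d_c}\times\R^{d_s}$, where $d_c=\dim E^c$ and $d_s=\dim E^s$. On this model space we use the maximum of the three Euclidean norms.

\begin{deff}[Certificate]
Let $A$ be a local $C^1$ parametrisation of $M$, let $R\subset\R^{d_c}$ be a closed cube, and let $\vartheta>0$. The \textit{u-tube} $\mathcal U(A,R,\vartheta)$ consists of the discs $A(\operatorname{graph}\psi)$, where $\psi=(\psi^c,\psi^s):\mathbb D^u\to\R^{d_c}\times\R^{d_s}$ is $C^1$ and
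\[\psi^c(0)\in R,\qquad|\psi^s(0)|\le1,\qquad\|D\psi\|\le\vartheta .\]
Subdividing $R$ into finitely many cubes \textit{splits} this \textit{big} u-tube into \textit{small} ones. We say that $\mathcal U$ \textit{maps through} $\mathcal V$ if, for all $g$ in some neighbourhood of $f$, the $g$-image of each disc of $\mathcal U$ contains a disc of $\mathcal V$. A \textit{certificate in $\D$} is a non-empty finite set of big u-tubes in $\D$, with splittings, such that every small u-tube maps through one of the big ones.
\end{deff}

By \cite[Theorem 1.1]{HMT}, the union of the u-tubes of a certificate is a blender in $\D$. By the proof of \cite[Proposition 2.5]{HMT}, every disc of a blender in $\D$ meets $W_g$ for all $g$ in the neighbourhood that comes with the blender. So only (i)$\Rightarrow$(iii) remains to be proved.

\begin{lemma}\label{lem:robust}
Let $\gamma$ be a robust compact set.
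\begin{enumerate}[(a)]
\item There are open neighbourhoods $\mathcal F$ of $f$ and $\mathcal H$ of $\id$ such that $\phi(\gamma)$ meets $W_g$ for all $g\in\mathcal F$ and all $\phi\in\mathcal H$ supported in $\ior\D$.
\item Every compact neighbourhood of $\gamma\cap W$ in $\gamma$ is robust.
\item If $f^n(W)\subset\ior\D$, which holds for all large $n$, then $f^n(\gamma)$ is robust.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $\phi(\D)=\D$, so $W_g=\phi(W_{\phi^{-1}g\phi})$. Part (b) holds because leaving $\D$ is an open condition on the point and the map. For (c), let $g$ be near $f$, and put $k=g^{-n}f^n$ and $g'=k^{-1}gk$. Then $k$ is near $\id$ and $g'$ is near $f$, so there is $y\in\gamma\cap W_{g'}$. For all $j\ge0$, the point $g^j(f^ny)=k(g'^{\,n+j}y)$ is close to $f^n(W)$, and hence lies in $\D$.
\end{proof}

Until Section \ref{sec:results}, $\Lambda$ is as in Theorem \ref{theo:disc}. It is covered by finitely many disjoint small charts, which we take nearly isometric for an adapted metric \cite{Gou}. This identifies a neighbourhood of $\Lambda$ in $\ior\D$ with an open subset of Euclidean $\R^d$, in such a way that on $\Lambda$
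\begin{equation}\label{eq:rates}
\|Df|E^s\|<\mu^{-1},\quad m(Df|E^c)>\mu,\quad m(Df|E^{uu})>\mu\|Df|E^c\|,\quad\|Df\|<L,
\end{equation}
for some rational $\mu,L>1$. Near $\Lambda$, the set $W$ is the union of the local stable manifolds. The bundles $E^s$ and $E^{cs}=E^s\oplus E^c$ extend continuously and invariantly to $W$.

\begin{deff}[General position]
Let $\gamma$ be a compact $u$-dimensional $C^1$ submanifold with boundary, and $Y=\gamma\cap W$. We say that $\gamma$ is in \textit{general position} if
\begin{enumerate}[(G1)]
\item $Y\cap\partial\gamma=\emptyset$, and $\gamma$ is transverse to $E^{cs}$ along $Y$;
\item $Y\cap f^n(Y)=\emptyset$ for all $n\ge1$;
\item $Y\cap\Lambda=\emptyset$.
\end{enumerate}
\end{deff}

Let $\gamma$ be robust and in general position. We now enlarge $\Lambda$ so as to treat $\gamma$ on the same footing. The set $Y$ is totally disconnected, since the stable holonomy locally embeds it in $\Lambda$. It is also at positive distance from the compact set $\Lambda\cup\bigcup_{n\ge1}f^n(Y)$. By Lemma \ref{lem:robust}, we may therefore replace $\gamma$ by a small neighbourhood of $f^n(Y)$ in $f^n(\gamma)$, keeping robustness and general position. So we assume that $\gamma$ is as close to $\Lambda$, and as nearly tangent to $E^{uu}$, as we wish.

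Thicken $\gamma$ to an open $C^1$ submanifold $S$ of dimension $\dim E^u$, nearly tangent to $E^u$. The set $S\cap W$ is locally compact and totally disconnected. Let $X_0$ be a small compact open neighbourhood of $Y$ in it, and put
\[X=\Lambda\cup\bigcup_{n\ge0}f^n(X_0).\]
This union is disjoint, $X$ is compact and close to $\Lambda$, and $X\setminus f(X)=X_0$. On $X_0$, set $E^c=TS\cap E^{cs}$, and let $E^{uu}\subset TS$ be a continuous extension of $T\gamma|_Y$. Push these bundles forward. By domination, we obtain a continuous invariant splitting $E^s\oplus E^c\oplus E^{uu}$ over $X$, close to that of $\Lambda$ and satisfying \eqref{eq:rates}. Extend it continuously to a neighbourhood of $X$. We write $\pi_x$ for the projection onto $E^c_x$ along $E^{su}_x=E^s_x\oplus E^{uu}_x$.

\section{A general algorithm}\label{sec:alg}

We first give a test for mapping through, which plays the role of the through boxes of \cite{HMT}. Let $\kappa=(1-\mu^{-1})/2$ and $0<\vartheta\le\kappa/(10Ld)$. Big u-tubes will have the cube $R_0=[-5L\vartheta,5L\vartheta]^{d_c}$, and small ones will have cubes $R\subset R_0$ of diameter at most $\vartheta$.

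\begin{lemma}\label{lem:test}
Suppose that $F=A'^{-1}fA$ is defined on the closed ball of radius $2$, and that the following hold.
\begin{enumerate}[(T1)]
\item On this ball $\|DF-\Delta\|<\vartheta^2$, for a block-diagonal map $\Delta=\Delta^{uu}\oplus\Delta^c\oplus\Delta^s$ with $\|\Delta\|<L$, $\|\Delta^s\|<\mu^{-1}$ and $m(\Delta^{uu})>\mu\max(1,\|\Delta^c\|)$.
\item Some point $p=(t,w,s)$ with $|t|,|s|<\kappa$ and $w\in R$ satisfies $|F(p)|<\vartheta$.
\end{enumerate}
Then $\mathcal U(A,R,\vartheta)$ maps through $\mathcal U(A',R_0,\vartheta)$.
\end{lemma}

\begin{proof}
Let $\psi$ define a disc of the small u-tube. For $q$ on its graph we have $|F(q)-\Delta(q-p)|<2\vartheta$. The first component of $t'\mapsto F(t',\psi(t'))$ is $\Delta^{uu}$ plus a $\vartheta^2$-Lipschitz map. It is therefore an embedding, and its image contains the ball of radius $(\mu-\vartheta^2)(1-\kappa)-2\vartheta>1$. So the image of the disc contains a graph over $\mathbb D^u$. The slope, the centre component and the stable component of this graph are bounded respectively by
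\[\frac{\vartheta+\vartheta^2}{\mu-\vartheta^2}<\vartheta,\qquad 2L\vartheta+2\vartheta<5L\vartheta,\qquad\frac{1+\kappa+\vartheta}{\mu}+2\vartheta<1 .\]
Conditions (T1) and (T2) persist when $f$ is perturbed.
\end{proof}

Given $\vartheta$, choose a length $r\in(0,\vartheta)$. Let $\Z$ be a finite $\vartheta^2r$-dense subset of the $r$-neighbourhood of $X$. For $z\in\Z$, let $A_z=z+r\Theta_z$, where the linear map $\Theta_z$ takes the three factors isometrically onto $E^{uu}_z$, $E^c_z$ and $E^s_z$. Put $\mathcal V_z=\mathcal U(A_z,R_0,\vartheta)$ and split it into small u-tubes. By continuity and invariance of the splitting, we can take $r$ so small that:
\begin{itemize}
\item each $A_z$ maps the ball of radius $2$ into $\ior\D$;
\item (T1) holds for $A_z$ and $A_{z'}$ whenever $|z'-f(z)|\le r$;
\item $\mathcal V_z$ contains a subdisc of $\gamma$ whenever $z$ is within $\vartheta^2r$ of $\gamma$ and within $r$ of $X_0$.
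\end{itemize}

\begin{alg}\label{alg:prune}\leavevmode
\begin{enumerate}
\item Start with $\mathcal L=\{\mathcal V_z:z\in\Z\}$.
\item Mark each $\mathcal V_z\in\mathcal L$ having a small u-tube that passes the test of Lemma \ref{lem:test} with no member of $\mathcal L$.
\item If nothing is marked, return $\mathcal L$. Otherwise delete the marked u-tubes and go to step 2.
\end{enumerate}
\end{alg}

The algorithm stops, and its output is either empty or a certificate. The \textit{rank} of $z$ is the number of the round in which $\mathcal V_z$ is deleted, and is infinite if $\mathcal V_z$ survives.

We shall let $\vartheta\to0$ and work at the scale
\[\rho=r\sqrt\vartheta ,\]
which is much smaller than the length $r$ of the u-tubes and much larger than their centre width. The symbols $o(\cdot)$ and $O(\cdot)$ refer to this limit, and are uniform over all the points involved.

\begin{lemma}\label{lem:rank}
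Let $z\in\Z$ have finite rank. Suppose that $v\in E^{su}_z$, $|v|=O(\rho)$, and $f(z+v)$ is within $O(\rho)$ of $X$. Then some $z'\in\Z$ of smaller rank satisfies $z'=f(z+v)+o(\rho)$.
\end{lemma}

\begin{proof}
Take $w$ in the cube of a small u-tube responsible for the deletion of $\mathcal V_z$. Write $v=r\Theta_z(t,0,s)$, so that $|t|,|s|=o(1)$. The point $f(A_z(t,w,s))=f(z+v)+O(\vartheta r)$ is within $\vartheta^2r$ of some $z'\in\Z$. The small u-tube passes the test with $\mathcal V_{z'}$, which must therefore have been deleted in an earlier round.
\end{proof}

\section{The horseshoe at small scales}\label{sec:gates}

Partition $X$ into compact open sets of small diameter, in such a way that $X_0$ is a union of them. Each $x\in X$ then has an \textit{itinerary} indexed by $\mathbb Z$, with a blank symbol at those negative times at which its orbit is not in $X$. Let $\epsilon_0$ be a small bound for these diameters, for the distance from $X$ to $\Lambda$, and for the angle between $S$ and $E^u$. From now on, $C$ denotes constants depending only on $f$ and $X$.

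The next lemma says that $X$ falls into well-separated pieces that are thin along $E^{su}$. They may be long in the centre direction.

\begin{lemma}\label{lem:metric}
There is an ultrametric $d_*$ inducing the topology of $X$, with the following properties.
\begin{enumerate}[(a)]
\item $d_*(x,y)\le C|x-y|$ and $|x-y|\le C\big(d_*(x,y)+|\pi_x(x-y)|\big)$.
\item The map $f:X\to f(X)$ is bi-Lipschitz, and each ball is covered by $C$ balls of half the radius.
\item The closed ball of radius $\rho$ about $x$ consists of the points whose itinerary agrees with that of $x$ on a window $[-m^-,m^+]$, where $m^\pm\to\infty$ uniformly as $\rho\to0$.
\end{enumerate}
The same holds for $X=\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $x$ and $y$ share their itinerary on $[0,n]$. Let $x'\in\Lambda$ be a nearby point of the stable manifold of $x$. Put $v_j=f^jy-f^jx$ and $a_j=\|Df^j(x')\|$. By hyperbolicity, the three orbits are exponentially close away from the two ends of $[0,n]$. Hence
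\[v_{j+1}=\big(Df(f^jx')+P_j\big)v_j,\qquad\textstyle\sum_j\|P_j\|\le C\epsilon_0^\alpha .\]
Domination and quasiconformality give $\|Df^{j-i}(f^ix')\|\le Ca_j/a_i$ and $m(Df^j|E^{uu}_{x'})\ge a_j/C$. Variation of constants and Gronwall's inequality then give
\begin{equation}\label{eq:lin}
|v_n-Df^n(x')v_0|\le C\epsilon_0^\alpha a_n|v_0| ,
\end{equation}
with $C$ depending only on $f$. The same estimate holds for tangent vectors along the orbit of $y$. So, for small $\epsilon_0$, the number $J_n(y)=|\det Df^n|E^{uu}_y|^{1/u}$ is comparable to $a_n$.

Take $n$ maximal, and let $d^+(x,y)$ be the maximum of $1/J_n$ over all points with this itinerary on $[0,n]$. Set $d^+=0$ if $n=\infty$, and $d^+=1$ if the symbols at time $0$ differ. If $n$ is finite, then $|v_n|$ is bounded below, because the next symbols differ. Thus \eqref{eq:lin} shows that $d^+(x,y)\le C|v_0|$. It also shows that the $E^{uu}_x$-component of $v_0$ has length at most $Cd^+(x,y)+\frac14|v_0|$.

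Define $d^-$ in the same way from $f^{-1}$ and $E^s$, with $d^-=0$ when the whole backward itineraries agree. The corresponding two estimates hold. The only new case is when $f^{-n}x$ and $f^{-n}y$ lie in the same piece of $X_0$. Their difference is then a short chord of $S$, so its stable component is a small fraction of its length. The backward form of \eqref{eq:lin} then bounds the stable component of $v_0$ by $\frac14|v_0|$.

Put $d_*=\max(d^+,d^-)$. It satisfies the ultrametric inequality and (a). If $d_*(x,y)=0$, then $x$ and $y$ lie on one local stable manifold, and the last bound forces $x=y$. Finally, lengthening a common word at its far end divides its weight by a factor between $\mu$ and $C$, and shifting time by one changes the weight by a bounded factor. This gives (b) and (c).
\end{proof}

Balls in $X$ will always be closed $d_*$-balls. We next choose the places where $f$ will be perturbed. The argument is that of Krieger's marker lemma \cite{Kri}, with control of the scale.

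\begin{lemma}\label{lem:gates}
For every $N$ there is $a>0$ such that, for all small $\rho$, there is a finite family of disjoint balls, called \emph{gates}, with the following properties.
\begin{enumerate}[(a)]
\item Each gate is either \emph{ordinary}, of radius $a\rho$, or \emph{periodic}, of radius $\rho$ and centred at a periodic point of period at most $N$. The set $X_0$ is a union of ordinary gates.
\item Let $x$ lie in a gate $Q$. Then its orbit visits a gate again. If this first happens at time $j$ in the gate $Q'$, then either $N<j\le2N+1$ and at least one of $Q,Q'$ is ordinary, or $Q=Q'$ is periodic and $j$ is the period of its centre.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose one point on each of the finitely many periodic orbits of period at most $N$, and take the balls of radius $\rho$ about them as the periodic gates. Let $G_0$ be their union together with $X_0$. Let $K$ be the bi-Lipschitz constant of $f$, and partition $X$ into balls of radius $K^{-N}\rho$. Those containing a periodic point of period at most $N$ are mapped into $G_0$ in fewer than $N$ steps. Call the others \textit{free}.

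A free ball cannot contain both $x$ and $f^ix$ with $1\le i\le N$. Otherwise the itinerary of $x$ would be $i$-periodic on the window of Lemma \ref{lem:metric}(c). There are only finitely many such periodic sequences. By compactness, for small $\rho$, this one would be the itinerary of a periodic point, which would lie in the ball.

Join two free balls if some $f^i$ with $1\le i\le N$ takes a point of one to the other. By Lemma \ref{lem:metric}(b), the degrees of this graph are bounded independently of $\rho$. Colour it properly with a bounded number of colours, and let $V_1,\dots,V_h$ be the unions of the colour classes. Define
\[G_l=G_{l-1}\cup\Big(V_l\setminus\bigcup_{|i|\le N}f^i(G_{l-1})\Big).\]
Then $G=G_h$ is a union of balls of radius $a\rho$, where $a=K^{-N(h+1)}$. Those outside the periodic gates are the ordinary gates.

Every point of $X$ lies in $f^i(G)$ for some $|i|\le N$. Applying this to $f^{N+1}x$ gives $j\le2N+1$. If $j\le N$, then both $x$ and $f^jx$ lie in $G_0$, by construction. For small $\rho$ neither can lie in $X_0$, so both gates are periodic. Finally, suppose that both gates are periodic. As $j$ is bounded and $\rho$ is small, they coincide, and $j$ is a multiple of the period $k$. The windows at times $0$ and $j$ overlap, so $f^kx\in Q$, and $j=k$.
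\end{proof}

\section{Construction of the perturbation and proof of Theorem \ref{theo:disc}}\label{sec:pert}

We choose $N$ large, then $\epsilon>0$ small, and then let $\vartheta\to0$. The constants $C$ do not depend on $N$ or $\epsilon$, while the terms $o(\cdot)$ and $O(\cdot)$ may. Put
\[\delta=\epsilon\rho .\]

In each gate $Q$ fix a point $x_Q$, taking the periodic point if $Q$ is periodic. Write $E^c_Q=E^c_{x_Q}$, and define the \textit{height} of $y\in\R^d$ by
\[H_Q(y)=\pi_{x_Q}(y-x_Q)\in E^c_Q .\]
Gates have Euclidean diameter $o(1)$, so the splitting varies by $o(1)$ on each of them. By Lemma \ref{lem:metric}(a),
\begin{equation}\label{eq:thin}
|y-y'|\le C\big(\rho+|H_Q(y)-H_Q(y')|\big)\quad\text{for $y,y'$ within distance $\rho$ of $Q$.}
\end{equation}
The \textit{rank} of a height $w\in E^c_Q$ is the least rank of a point $z\in\Z$ within distance $\rho$ of $Q$ with $H_Q(z)=w$. It is infinite if there is no such point. Only finitely many heights have finite rank.

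A \textit{transition} is a triple $(Q,j,Q')$ that occurs in Lemma \ref{lem:gates}(b). Our first step is to show that transitions act on heights.

\begin{lemma}\label{lem:trans}
To each transition one can assign a homeomorphism $T:E^c_Q\to E^c_{Q'}$, multiplying distances by factors between $\mu^j$ and $L^j$, with the following properties.
\begin{enumerate}[(a)]
\item $H_{Q'}(f^jy)=T(H_Q(y))+o(\rho)$ for all $y$ within distance $\rho$ of $Q$.
\item Let $x\in Q$ and $f^jx\in Q'$. If $w$ has finite rank and $|w-H_Q(x)|\le\frac12L^{-j}\rho$, then some height $w'=Tw+o(\rho)$ of $Q'$ has smaller rank than $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x\in Q\cap f^{-j}(Q')$ and let $\Delta=\pi_{x_{Q'}}Df^j(x)|E^c_Q$. On a Euclidean ball of radius $o(1)$ containing the $\rho$-neighbourhood of $Q$, invariance of the splitting gives
\begin{equation}\label{eq:e}
H_{Q'}\circ f^j=\Delta\circ H_Q+e,\qquad\Lip e=o(1).
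\end{equation}
Choose a maximal subset of $Q$ whose heights are $\rho$-separated, and put $e_1(H_Q(y))=e(y)$ for $y$ in this subset. By \eqref{eq:thin}, $\Lip e_1=o(1)$. Extend $e$ to $\R^d$ and $e_1$ to $E^c_Q$ by Kirszbraun's theorem, and set $T=\Delta+e_1$. The bounds on distances follow from \eqref{eq:rates}. By \eqref{eq:thin}, each $y$ in (a) is within $C\rho$ of a chosen point, which proves (a).

For (b), let $z$ realise the rank of $w$, and put $y=x+w-H_Q(x)$. The points $y$ and $z$ have the same height. So $y-z$ has length $O(\rho)$ and lies within $o(\rho)$ of $E^{su}_z$. Apply Lemma \ref{lem:rank} once with the corresponding vector, and then $j-1$ times with $v=0$. This gives $z'=f^jy+o(\rho)$ of smaller rank. Since $|f^jy-f^jx|\le\rho/2$, the point $z'$ is within $\rho$ of $Q'$. Take $w'=H_{Q'}(z')$.
\end{proof}

We now select some heights in each gate, called its \textit{walls}. In an ordinary gate, go through the heights of finite rank in order of non-decreasing rank, and select each one that is more than $2\delta$ from all those already selected. Then:
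\begin{enumerate}[(W1)]
\item In an ordinary gate, every height of finite rank is within $2\delta$ of a wall of no larger rank.
\end{enumerate}

In a periodic gate, let $T$ be the map of the transition from the gate to itself. Since $T0=o(\rho)$,
\begin{equation}\label{eq:repel}
|T^iw|\ge\mu|w|-o(\rho)\qquad(1\le i\le N).
\end{equation}
Put $\delta_i=(2+i/N)\delta$ for $|i|\le N$. Go through the heights $w$ of finite rank with $|w|\ge\delta$, again in order of rank. Select $w$ unless $|T^iw-q|\le\delta_i$ for some $|i|\le N$ and some $q$ already selected. With $\sigma=\min(1,(\mu-1)/2)$, we have:
\begin{enumerate}[(W1), start=2]
\item If $w$ has finite rank and $|w|\ge\delta$, then $|T^iw-q|\le\delta_i$ for some $|i|\le N$ and some wall $q$ of no larger rank.
\item $|T^ip-q|\ge\sigma\delta$ for all walls $p,q$ and all $1\le i\le N$.
\end{enumerate}
Property (W3) is immediate if $q$ was selected before $p$. If $p$ was selected before $q$, then $|T^{-i}q-p|>\delta$, and $T$ expands distances. If $p=q$, it follows from \eqref{eq:repel}. In every gate, distinct walls are more than $2\delta$ apart.

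By Lemma \ref{lem:metric}, there is $b=b(N)\in(0,1/5)$ such that the gates can be partitioned into balls $B$, called \textit{cells}, with two properties. The first $3N+3$ transitions are the same for all points of $B$, and $B$ is at Euclidean distance at least $5b\rho$ from $X\setminus B$. For a point $x$ in a gate, let $Q_0,Q_1,\dots$ be the successive gates it visits. Let $B_i\subset Q_i$ be the cells visited, and $T_i:E^c_{Q_i}\to E^c_{Q_{i+1}}$ the transition maps.

\begin{prop}\label{prop:correct}
To each cell $B\subset Q$ one can assign a map $\zeta_B:E^c_Q\to E^c_Q$, with $|\zeta_B|\le\delta$ and $\Lip\zeta_B\le C\mu^{-N}$, such that the following holds. Let $x\in Q_0$, and let $p$ be a wall of $Q_0$ with
\begin{equation}\label{eq:near}
|p-H_{Q_0}(x)|\le\sqrt\epsilon\,\rho .
\end{equation}
Define $w_0=p$ and
\begin{equation}\label{eq:rec}
w_{i+1}=T_i\big(w_i+\zeta_{B_i}(w_i)\big).
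\end{equation}
Then, for some $n\ge1$, the height $w_n$ is a wall of $Q_n$ of smaller rank than $p$.
\end{prop}

\begin{proof}
Fix $n_0$ with $4\mu^{-n_0}\le\sigma/2$, and let $\beta=\frac12\sigma L^{-n_0}$. These do not depend on $N$. We shall prescribe $\zeta_B(p)$ at the walls $p$, with $|\zeta_B(p)|\le C\mu^{-N}\delta$, and then put
\[\zeta_B(w)=\sum_p\max\Big(0,\,1-\frac{|w-p|}{\beta\delta}\Big)\zeta_B(p).\]
For large $N$ this has the required bounds. It vanishes at heights that are at least $\beta\delta$ from every wall.

The value $\zeta_B(p)$ will depend on $B$ only through a list of transitions: the first $N+1$ if the gate is periodic, and the first $3N+3$ if it is ordinary. Fix $p$ and such a list. If no $x$ with this list satisfies \eqref{eq:near}, the value is $0$. Otherwise we use one such $x$ to define it. The conclusion then holds for every $x$ with the same list.

For small $\epsilon$, Lemma \ref{lem:trans}(b) can be applied along the first $2N+1$ transitions of $x$, even if the height is changed by $2\delta$ on the way. Let $\ell\ge1$ be the first index with $Q_\ell$ ordinary, possibly $\ell=\infty$. If $\ell\le2N+1$, that lemma and (W1) give a wall $q$ of $Q_\ell$, of smaller rank than $p$, with
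\begin{equation}\label{eq:target}
|T_{\ell-1}\cdots T_0\,p-q|\le3\delta .
\end{equation}

\textit{Case 1: $Q_0$ is periodic and $\ell\le N+1$.} Here $T_0=\dots=T_{\ell-2}=T$, and the last transition takes more than $N$ iterates. Pull $q$ back by $T_{\ell-1},\dots,T_0$ to obtain heights $q_{\ell-1},\dots,q_0$. Then $|q_i-T^ip|\le3\mu^{-N}\delta$. By (W3), the heights $q_i$ with $1\le i<\ell$ are at least $\beta\delta$ from every wall. Setting $\zeta_B(p)=q_0-p$ therefore gives $w_\ell=q$.

\textit{Case 2: $Q_0$ is periodic and $\ell>N+1$.} There is a height $w=Tp+o(\rho)$ of smaller rank, and $|w|\ge\delta$ by \eqref{eq:repel}. Take $i$ and $q$ from (W2). The wall $q$ has smaller rank than $p$, so it was selected before $p$. If $i<N$, then
\[|T^{i+1}p-q|\le\delta_i+o(\rho)<\delta_{i+1},\]
and $p$ would not have been selected. Hence $i=N$ and $|T^{N+1}p-q|\le4\delta$.

Let $k$ be the period, $1\le j\le N$, and $q'$ any wall of $Q_0$. If $jk\ge n_0$, then $T^{-j}q$ is within $\sigma\delta/2$ of $T^{N+1-j}p$. If $jk<n_0$, then $|T^{-j}q-q'|\ge L^{-n_0}|q-T^jq'|$. In both cases (W3) gives $|T^{-j}q-q'|\ge\beta\delta$. Setting $\zeta_B(p)=T^{-N-1}q-p$ therefore gives $w_{N+1}=q$.

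This defines $\zeta_B$ in all the periodic gates.

\textit{Case 3: $Q_0$ is ordinary.} We claim that there are an index $1\le n\le\min(\ell,2N+1)$, a wall $q$ of $Q_n$ of smaller rank than $p$, and a height $w$ of $Q_1$, such that
\begin{equation}\label{eq:claim}
|w-T_0p|\le3\delta,\qquad|T_{n-1}\cdots T_1w-q|\le4\delta .
\end{equation}
If $\ell\le2N+1$, this follows from \eqref{eq:target}. Otherwise $Q_1=\dots=Q_{2N+1}$ is periodic. Take $w=T_0p+o(\rho)$ of smaller rank than $p$. If $|w|<\delta$, replace $w$ by a height of least rank among those of norm less than $\delta$. Next take $w'=T^Nw+o(\rho)$ of smaller rank than $w$. We have $|w'|\ge\delta$, by minimality if $w$ was replaced and by \eqref{eq:repel} if it was not. Applying (W2) to $w'$ gives \eqref{eq:claim} with $n=N+1+i$.

The gates $Q_i$ with $1\le i<n$ are periodic, so the maps $\zeta_{B_i}$ are already defined, and they are determined by our list of transitions. Pull $q$ back by the homeomorphisms $T_i\circ(\id+\zeta_{B_i})$, for $i=n-1,\dots,1$, to a height $q_1$. At each step, the distance to the corresponding image of $w$ is divided by at least $\mu$ and then increased by at most $\delta$. Thus $|q_1-T_0p|\le C\delta$. The first transition takes more than $N$ iterates, so $\zeta_B(p)=T_0^{-1}q_1-p$ has norm at most $C\mu^{-N}\delta$. With this value, $w_n=q$.
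\end{proof}

The recursion \eqref{eq:rec} can be realised exactly by a perturbation of $f$.

\begin{lemma}\label{lem:realise}
There is a map $h:\R^d\to\R^d$, supported within $2b\rho$ of the gates, with
\[|h|\le2\delta,\qquad\Lip h\le C\mu^{-N}+2\epsilon/b+o(1),\]
and with the following property. If the cell $B$ has first transition $(Q,j,Q')$, with map $T$, and $y$ is within $b\rho$ of $B$, then
\[H_{Q'}\big(f^j(y+h(y))\big)=T\big(H_Q(y)+\zeta_B(H_Q(y))\big).\]
\end{lemma}

\begin{proof}
Write $\bar y=y+\zeta_B(H_Q(y))$. We look for $k(y)\in E^c_Q$ with $H_{Q'}(f^j(\bar y+k))=T(H_Q(\bar y))$. By \eqref{eq:e}, this equation reads
\[k=\Delta^{-1}\big(e_1(H_Q(\bar y))-e(\bar y+k)\big).\]
The right-hand side is a contraction in $k$, so there is a unique solution, and $\Lip k=o(1)$. By Lemma \ref{lem:trans}(a), $k(y)=o(\rho)$ for $y$ within $2b\rho$ of $B$. Let $\chi_B$ be a $(b\rho)^{-1}$-Lipschitz cut-off, equal to $1$ within $b\rho$ of $B$ and to $0$ beyond $2b\rho$. The supports of the $\chi_B$ are disjoint. Define $h=\chi_B\cdot(\zeta_B\circ H_Q+k)$ on each of them.
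\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:disc}]
We show that, for all small $\vartheta$, some u-tube returned by Algorithm \ref{alg:prune} contains a subdisc of $\gamma$. Suppose that this fails along a sequence $\vartheta\to0$.

We first move $\gamma$ onto walls. Let $Q\subset X_0$ be a gate such that some $y_Q\in\gamma$ is within $2b\rho$ of $Q$. There is $z\in\Z$ within $\vartheta^2r$ of $y_Q$. Its u-tube contains a subdisc of $\gamma$, so $z$ has finite rank. By (W1), there is a wall $p_Q$ within $3\delta$ of $H_Q(y_Q)$. Within distance $\rho$ of $Q$, the chords of $\gamma$ make an angle $o(1)$ with $E^{uu}$. So on this part of $\gamma$, the function $H_Q$ has Lipschitz constant $o(1)$, and by \eqref{eq:thin} it varies by $o(\rho)$. With cut-offs $\chi_Q$ as above, the map
\[h_0=\sum_Q\chi_Q\cdot(p_Q-H_Q)\]
satisfies $|h_0|\le4\delta$ and $\Lip h_0\le C\epsilon/b+o(1)$ on $\gamma$. Extend $h_0|_\gamma$ to $\R^d$, with such bounds and with support near $X_0$.

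Put $\phi=\id+h_0$ and $g=f\circ(\id+h)$. We claim that every point of $\phi(\gamma)$ leaves $\D$ under iteration of $g$. Suppose instead that the $g$-orbit $(y_n)$ of some $y_0\in\phi(\gamma)$ stays in $\D$. It is a $C\delta$-pseudo-orbit of $f$. As $\vartheta\to0$, such points $y_0$ accumulate only on $Y$, and their orbits lie in any prescribed neighbourhood of $X$. In a neighbourhood of a hyperbolic set, pseudo-orbits are shadowed within a constant times their error \cite[Section 1.2]{Pil}. The shadowing point lies in $W$, within $C\delta$ of $\gamma$. Sliding it along its stable manifold to $S$, we obtain $x\in X_0$ with
\[|y_n-f^nx|\le C\delta\qquad\text{for all }n\ge0 .\]

For small $\epsilon$, the distance $C\delta$ is much less than both $b\rho$ and $\sqrt\epsilon\,\rho$. Hence $h(y_n)=0$ whenever $f^nx$ is not in a gate. Let $n_i$ be the times at which $x$ visits the gates $Q_i$, and put $w_i=H_{Q_i}(y_{n_i})$. By Lemma \ref{lem:realise}, these heights satisfy \eqref{eq:rec}. Each $w_i$ is within $\sqrt\epsilon\,\rho$ of $H_{Q_i}(f^{n_i}x)$, and $w_0=p_{Q_0}$ is a wall. Repeated use of Proposition \ref{prop:correct} now gives an infinite strictly decreasing sequence of finite ranks. This is impossible, and the claim follows.

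The claim is open under uniform perturbations of $h$ and $h_0$, because $\gamma$ and $\D$ are compact. We may thus smooth $h$ and $h_0$ by convolution, which does not increase their Lipschitz constants. Taking $N$ large, then $\epsilon$ small, and then $\vartheta$ small, we obtain diffeomorphisms $g\in\mathcal F$ and $\phi\in\mathcal H$ with $\phi(\gamma)\cap W_g=\emptyset$. This contradicts Lemma \ref{lem:robust}(a).
\end{proof}

The proof applies to any robust compact $u$-dimensional submanifold in general position, connected or not.

\section{General position and proof of Theorem \ref{theo:main}}\label{sec:position}

In this section $\dim E^s=\dim E^{uu}=1$. Conditions (G1) and (G2) can be achieved by small perturbations of an arc. Condition (G3) is more delicate, since a small perturbation need not move an arc off a thick Cantor set. We use a large distortion that almost commutes with $f$. The idea of opening gaps by a $C^1$ perturbation spread over many iterates is due to Ures \cite{Ures} and Moreira \cite{Mor}.

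\begin{prop}\label{prop:position}
If there is a robust arc, then there is a robust finite union of disjoint arcs in general position.
\end{prop}

\begin{proof}
By Lemma \ref{lem:robust}, we may start with a robust finite union $\gamma$ of arcs near $\Lambda$, and we may make $C^1$-small changes to it.

\textit{Step 1: (G1) is dense.} Near $\gamma$, take a continuous covector field $\omega$ whose kernel on $W$ is $E^{cs}$, and a continuous vector field $v$ with $\omega(v)=1$. Fix $\eta>0$. For a small step $\tau$, approximate each arc by a polygon with vertices $p_j=\gamma(j\tau)+\eta_j\tau v$. Choose $\eta_j\in\{0,\eta\}$ successively so that $|\omega(p_j-p_{j-1})|\ge\eta\tau/2$; one of the two choices always works. For small $\tau$, all the edges are transverse to $\ker\omega$, and their directions are within $C\eta$ of that of $\gamma$. Since $W$ is closed and nowhere dense, we can move the vertices off $W$ and round the corners away from $W$.

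\textit{Step 2: (G2) is dense.} For each $n$, the condition $Y\cap f^n(Y)=\emptyset$ is open. It is also dense. Indeed, first move $\gamma$ off the finitely many fixed points of $f^n$ in $W$. The arcs can then be moved independently near $y\in Y$ and near $f^ny$, and two arcs in dimension $d\ge3$ are generically disjoint. Baire's theorem gives (G2).

After Step 1, iterating and trimming makes $\gamma$ nearly tangent to $E^{uu}$. So we may assume that (G1) and (G2) hold, and that $\gamma$ has slope less than a small constant $\theta$, fixed below. Put $Z=\gamma\cap\Lambda$. The sets $f^n(Z)$, $n\in\mathbb Z$, are pairwise disjoint.

\textit{Step 3: the shape of $\Lambda$ near $\gamma$.} Cover $Z$ by small disjoint open boxes $O$, each crossed by one arc of $\gamma$. In $O$, use linear coordinates $(t,w,s)$ along $E^{uu},E^c,E^s$ at a point of $Z\cap O$. For a small $\rho>0$, let $\Lambda_\rho$ be the set of points of $\Lambda\cap O$ within $\rho$ of the point of $\gamma$ with the same $t$.

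Consider a chain of points of $\Lambda_\rho$ whose $t$-coordinates advance by at most $\rho$ at each step. Consecutive points satisfy $d_*\le C\rho$, and hence so do the two ends. If $\theta$ and $O$ are small, Lemma \ref{lem:metric}(a) gives $|t-t'|\le C\rho+\frac12|t-t'|$ for the two ends. Thus $t(\Lambda_\rho)$ is covered by closed intervals $J$ of length at most $K\rho$, at mutual distances greater than $\rho$, where $K$ depends only on $f$. We fix $\theta\le1/(2K+2)$, and a point $t_J$ in each $J$.

Let $\Sigma_J=s(\Lambda_\rho\cap\{t\in J\})$ and $\eta\in(0,1/2)$. If $O$ and $\rho$ are small, then every interval of length $\eta\rho$ contains a point at distance at least $c\eta\rho$ from $\Sigma_J$, where $c>0$ depends only on $f$. To see this, note that $\Lambda_\rho\cap\{t\in J\}$ has diameter at most $C\rho$. Slide it along local unstable manifolds into the local stable manifold of one of its points. This gives points of $\Lambda$, and changes $s$ by an arbitrarily small fraction of $\rho$. On that stable manifold, $|s-s'|$ is comparable to $d_*$, by Lemma \ref{lem:metric}(a). So a chain with steps at most $3c\eta\rho$ spans at most $Cc\eta\rho$, which is less than $\eta\rho/2$ for small $c$.

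Move $\gamma$ in the $s$-direction, by at most $\eta\rho$ and only where $t$ is within $\rho/3$ of some $t_J$, so that its $s$-coordinate at $t_J$ is at least $c\eta\rho$ from $\Sigma_J$. The result $\gamma'$ is $C\eta$-close to $\gamma$ in the $C^1$ topology. We fix $\eta$ so small that $\gamma'$ has slope at most $1$ and meets $W_g$ for all $g$ in the set $\mathcal F$ of Lemma \ref{lem:robust}(a).

\textit{Step 4: squeezing.} Let $\nu(t)$ be a smooth function equal to $t_J-t$ on each $J$, vanishing at distance $\rho/3$ or more from these intervals, and satisfying $|\nu|\le C\rho$ and $|\nu'|\le C$. Let $\chi$ be a smooth cut-off in $O$, equal to $1$ near $Z\cap O$ and independent of $\rho$. Let $\psi_\tau$ be the flow of $\chi\nu(t)\partial_t$, taken in all the boxes at once. It moves points by at most $(K+1)\rho$. Fix $\tau$ with $Ke^{-\tau}<c\eta$.

For small $\rho$, a point of $\gamma'\cap\psi_\tau(\Lambda)$ is close to $Z$. It is the image of a point of $\Lambda_\rho$, because $\eta+\theta(K+1)\le1$. It therefore has $s\in\Sigma_J$ and $|t-t_J|\le Ke^{-\tau}\rho$ for some $J$, contrary to the choice of $\gamma'$. So $\gamma'\cap\psi_\tau(\Lambda)=\emptyset$.

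The numbers $\eta$ and $\tau$ do not depend on the boxes. Take $N$ large, and then take the boxes so small that all the sets $f^n(O)$ with $|n|\le N+1$ are disjoint. Define
\[\phi=f^n\circ\psi_{\tau(1-|n|/N)}\circ f^{-n}\quad\text{on }f^n(O),\ |n|\le N,\]
and $\phi=\id$ elsewhere. Then $\phi f\phi^{-1}=f\circ f^n\psi_{\pm\tau/N}f^{-n}$ on $f^n(O)$ for $-N\le n<N$, and $\phi f\phi^{-1}=f$ elsewhere. Up to an error that tends to $0$ with $\rho$, the derivative of $\psi_{\pm\tau/N}$ is the identity plus a scalar of size at most $C\tau/N$ times the projection onto $E^{uu}$ along $E^{cs}$. Conjugation by $Df^n$ preserves this form, up to an error that tends to $0$ with the size of $O$. Hence $\phi f\phi^{-1}\in\mathcal F$ if $N$ is large, then the boxes are small, and then $\rho$ is small.

For all $g$ near $f$, the set $\gamma'$ now meets $W_{\phi g\phi^{-1}}=\phi(W_g)$. So $\phi^{-1}(\gamma')$ is robust. It is also disjoint from $\Lambda$. In the boxes this holds because $\phi=\psi_\tau$ there. Outside them, $\gamma$ is at positive distance from $\Lambda$, while $\phi\to\id$ uniformly as $\rho\to0$. Thus $\phi^{-1}(\gamma')$ satisfies (G3), which is an open condition. Applying Steps 1 and 2 once more completes the proof.
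\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
A hyperbolic blender contains a robust arc. By Proposition \ref{prop:position} and the proof of Theorem \ref{theo:disc}, there is a certificate in $\D$. The other implications were recalled in Section \ref{sec:background}.
\end{proof}

\section{Results for explicit maps}\label{sec:results}

\begin{proof}[Proof of Theorem \ref{theo:henon}]
An orbit of \eqref{eq:H} in $\D$ satisfies
\[x_n=\pm\tfrac12\sqrt{2.375+x_{n+1}-0.3x_{n-1}},\qquad y_n=x_{n-1},\qquad z_n=-\sum_{j\ge0}\xi^{-j-1}x_{n+j}.\]
Hence $0.518<|x_n|<0.96$, and $\Lambda\subset\ior\D$. For each sequence of signs, the first formula defines a contraction of $[-1,1]^{\mathbb Z}$. So $\Lambda$ is conjugate to the full shift on two symbols.

In the first two coordinates, the derivative is $(v_x,v_y)\mapsto(8xv_x+0.3v_y,\,v_x)$. It maps the cone $|v_y|\le|v_x|/4$ strictly into itself, and there it multiplies $|v_x|$ by more than $4$. Its determinant is $-0.3$, so the complementary direction is contracted. The $z$-axis is invariant, with the intermediate rate $\xi\in(1,4)$. Thus $\Lambda$ is a partially hyperbolic horseshoe with three one-dimensional bundles, and Theorem \ref{theo:main} applies.

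In $\R^3$ the charts can be taken affine. The certificate then consists of u-tubes with affine parametrisations that pass the test of Lemma \ref{lem:test}. This test, and the inclusion of the u-tubes in $\ior\D$, are strict inequalities on compact sets. They persist when all the data are replaced by nearby rational data and $\xi$ ranges over a small closed rational interval. When they hold, interval arithmetic confirms them in finite time. The algorithm enumerates all finite lists of rational data, runs their checks in parallel, and prints the interior of the $\xi$-interval whenever a check succeeds.
\end{proof}

The next example shows that the converse of \cite[Theorem 1.1]{HMT} cannot be extended to hyperbolic blenders of arbitrary hyperbolic sets.

\begin{prop}\label{prop:torus}
On $\mathbb T^2\times\R$, let $f(x,y,z)=(2x+y,\,x+y,\,2z)$ and $\D=\mathbb T^2\times[-1,1]$. Then $\Lambda=\mathbb T^2\times\{0\}$ satisfies all the hypotheses of Theorem \ref{theo:main} except total disconnectedness. It has a hyperbolic blender of index $1$, but there is no certificate in $\D$.
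\end{prop}

\begin{proof}
The strong unstable rate is $\lambda=(3+\sqrt5)/2>2$, so the splitting is dominated. Take a vertical segment joining the two boundary tori. For $g$ near $f$, its points that leave $\D$ through the top, and those that leave through the bottom, form disjoint non-empty open sets. By connectedness, some point never leaves. So the segment is robust.

Suppose that $\Gamma$ is the union of the u-tubes of a certificate. Its arcs have bounded length. They all meet $W=\{z=0\}$. For a small $\epsilon>0$ they also meet $\{z=\epsilon\}$, which is $W_g$ for $g(x,y,z)=f(x,y,z-\epsilon)$. Any u-tube contains an arc $\gamma$ that meets $\{z=0\}$ in finitely many points, and is transverse to $E^{cs}$ at each of them. For every $n$, some subarc $\gamma_n\subset\gamma$ has $f^n(\gamma_n)\in\Gamma$. This subarc contains one of those points and has length at least $2^{-n}\epsilon$. So $f^n(\gamma_n)$ has length at least a constant times $(\lambda/2)^n$, which is a contradiction.
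\end{proof}

\section{Discussion}\label{sec:discussion}

For partially hyperbolic horseshoes in dimension three, the u-tube criterion is necessary as well as sufficient. One consequence does not mention u-tubes. If some arc meets the local stable set for every single map near $f$, then some arc has a point that stays in $\D$ under any given sequence of maps near $f$.

Our argument gives no practical bound on the size of a certificate, and we have not computed new parameter values for \eqref{eq:H}. Nor do we claim that the algorithm of \cite{HMT} always terminates when a blender exists. That algorithm commits to one branch for each small u-tube, whereas Algorithm \ref{alg:prune} keeps every branch available.

Two cases are left open. The first is that of three-dimensional horseshoes whose unstable bundle has no dominated splitting, where walls in different directions may cross. The second is that of higher-dimensional horseshoes that are not quasiconformal along $E^s$ or $E^{uu}$, where our proof of Lemma \ref{lem:metric}(a) does not apply.

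\end{document}
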